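\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Choke Points and Vanishing Ideals of Gaussian Bayesian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}

\begin{abstract}
The tetrad representation theorem and trek separation explain the vanishing of a minor of the covariance matrix of a Gaussian Bayesian network by a few choke points. We prove a statement of this kind for all polynomial constraints at once. Any $t$ observed vertices lie in a set $Z$ of $O(t^{26})$ vertices such that the latent projection onto $Z$, which only records the connections that avoid $Z$, has the same vanishing ideal on the observed variables as the original network. The bound is independent of the size of the network and of the degrees of the constraints. Hence polynomially many hidden variables suffice to produce the equations of any hidden variable model, while its inequalities can require exponentially many. The proof extends the cut sparsifiers of Kratsch and Wahlstr\"om, for acyclic graphs, from the minors of a path matrix to all relations among its entries.
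\end{abstract}

\maketitle

\section{Introduction}

In a Gaussian Bayesian network, each vertex of a directed acyclic graph (DAG) $G$ carries a random variable, which is a linear function of its parents plus independent noise. When only a set $O$ of the variables is observed, their covariances satisfy polynomial equations, and these form a prime ideal $I_{G,O}$. Such equations are a principal source of evidence about the hidden part of the network. So one wants to know which features of $G$ are responsible for them.

For determinants the answer is known. The tetrad representation theorem \cite{SGS} says that a $2\times2$ minor vanishes exactly when the relevant treks pass through a choke point. Sullivant \cite{Sul} began the systematic study of the ideals $I_{G,O}$. He asked when polynomials of a given form belong to them, and in particular asked for a graphical rule for larger minors. That rule is trek separation \cite{STD}. However, many constraints are not minors, among them the pentad of factor analysis \cite{DSS} and the Verma constraint \cite{VP}. Drton, Robeva and Weihs \cite{DRW} gave sufficient graphical conditions for the vanishing of certain nested determinants, and van Ommen and Drton \cite{vOD} gave graphical encodings of a large family of constraints. These results leave open whether an arbitrary constraint must come from a small bottleneck in the graph.

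We show that it must. Our main result, the Latent Projection Theorem (Theorem \ref{thm:main}), says that any $t$ observed vertices lie in a set $Z$, of size polynomial in $t$, that serves as a system of choke points for all of $I_{G,O}$. One may forget everything about the rest of the graph except which pairs in $Z$ it joins by a directed path or by a common cause, and no equation is lost. For discrete networks whose hidden variables have unrestricted state spaces, Evans \cite{Evans} showed that the equality constraints are determined in this way with $Z=O$. In the Gaussian case at least quadratically many hidden vertices must sometimes be kept.

The closest earlier work concerns minimum cuts. Kratsch and Wahlstr\"om \cite{KW} proved that all but $O(t^3)$ vertices of a digraph can be bypassed without changing the sizes of the minimum cuts between subsets of $t$ terminals. He, Li and Wahlstr\"om \cite{HLW} improved this to $O(t^2)$ for DAGs. Combined with trek separation, their theorems give a small set $Z$ that preserves the vanishing minors. We take from these papers the bypass operation, and the idea of counting indispensable vertices with a triangular matrix of small rank, which goes back to the skew Bollob\'as theorem \cite{Frankl}. Their matrices are built from minimum cuts, and a general polynomial comes with no cut. We use the Hessian of the polynomial instead.

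In the next section we define latent projections and state the main theorem. Sections \ref{sec:tangent} and \ref{sec:add} deal with the simpler varieties parametrized by path matrices. We first show that few shortcuts can leave the tangent space of such a variety, and then that few can enlarge the variety itself. In Section \ref{sec:rep} we pass from path matrices to covariance matrices. This completes the proof and gives a representation theorem for arbitrary polynomials.

Section \ref{sec:count} concerns the number of hidden variables. Networks with the same ideal are called algebraically equivalent \cite{vOM}, and this is the equivalence up to which score-based searches recover hidden structure \cite{Ng}. We show that every equivalence class has a member of polynomial size, and we compare this with two lower bounds.

\section{Parametrization and Latent Projection}\label{sec:setup}

It is convenient to allow correlated errors. An \emph{acyclic mixed graph} $G=(V,D,B)$ consists of a DAG $D$ on $V$ and a set $B$ of unordered pairs $ab$ of vertices, the \emph{bidirected edges}. By convention $aa\in B$ for all $a$. We take $V=[n]$ to be \emph{numerically ordered}, so that $a\to b$ implies $a<b$. Bayesian networks are the case in which $B$ contains only the pairs $aa$. All paths in this paper are directed.

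Let $\Lambda=(\lambda_{ab})$ be a matrix supported on the edges of $D$, and let $\Omega=(\omega_{ab})$ be a symmetric matrix supported on $B$. Put
\[
\Phi=(I-\Lambda)^{-1},\qquad \Sigma=\Phi^T\Omega\Phi .
\]
The entry $\Phi_{ab}$ is the sum, over all paths from $a$ to $b$, of the product of the edge weights. So $\Phi_{aa}=1$, and $\Phi_{ab}$ is a nonzero polynomial exactly when there is such a path.

For $O\subseteq V$, the \emph{model} $\mathcal M_{G,O}$ is the set of submatrices $\Sigma_{O,O}$ with $\Lambda$ real and $\Omega$ positive definite. Let $X_{G,O}$ be its Zariski closure over $\cc$, and let $I_{G,O}\subseteq\cc[\sigma_{ij}\mid i,j\in O]$ be its vanishing ideal. The variety $X_{G,O}$ is irreducible, and it is also the closure of the image of all complex parameters.

\begin{defn}
Let $Z\subseteq V$. Write $a\reach_Z b$ if $b\in Z$ and there is a path from $a$ to $b$, possibly of length zero, whose only vertex in $Z$ is $b$. The \emph{latent projection} $G[Z]=(Z,D[Z],B[Z])$ has the following edges between vertices $a,b\in Z$:
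\begin{enumerate}
\item $a\to b$, if $a$ has a child $a_1$ with $a_1\reach_Z b$;
\item $ab\in B[Z]$, if there is a pair $a_0b_0\in B$ with $a_0\reach_Z a$ and $b_0\reach_Z b$.
\end{enumerate}
\end{defn}

This construction is due to Verma and Pearl; see \cite[\S2.6]{Pearl}. A missing edge of $G[Z]$ says that $Z$ blocks every connection of the corresponding kind. Thus $G[Z]$ is a list of separation statements.

\begin{prop}\label{prop:mono}
If $O\subseteq Z'\subseteq Z$, then $(G[Z])[Z']=G[Z']$ and
$X_{G,O}\subseteq X_{G[Z],O}\subseteq X_{G[Z'],O}$.
\end{prop}

\begin{proof}
Cut each path at its vertices in $Z$. We see that $a\reach_{Z'}b$ in $G$ if and only if, for some $c$, we have $a\reach_Z c$ in $G$ and $c\reach_{Z'}b$ in $G[Z]$. This gives the first claim.

Let $\Pi$ be the $V\times Z$ matrix whose $(a,b)$ entry is the total weight of the paths $a\reach_Z b$. Then $\tilde\Lambda=\Lambda_{Z,V}\Pi$ is supported on $D[Z]$, and $\tilde\Omega=\Pi^T\Omega\Pi$ is supported on $B[Z]$. The same decomposition of paths gives $\Phi_{V,Z}=\Pi(I-\tilde\Lambda)^{-1}$. Hence
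\begin{equation}\label{eq:proj}
\Phi_{Z,Z}=(I-\tilde\Lambda)^{-1},\qquad
\Sigma_{Z,Z}=(I-\tilde\Lambda)^{-T}\,\tilde\Omega\,(I-\tilde\Lambda)^{-1}.
\end{equation}
This proves the first inclusion. The second is the first applied to $G[Z]$.
\end{proof}

So projecting can only lose equations. The vanishing minors do not tell us when it does.

\begin{ex}
Let $G$ have five observed vertices and two hidden vertices, with an edge from each hidden vertex to each observed one. The ideal $I_{G,O}$ is generated by the pentad, an irreducible quintic \cite{DSS}, and it contains no minor of $\Sigma_{O,O}$. As far as minors are concerned, we could take $Z=O$. But projecting out either hidden vertex joins all the observed vertices by bidirected edges, and the ideal becomes zero. \qed
\end{ex}

\begin{thm}[Latent Projection Theorem]\label{thm:main}
There is a function $h(t)=O(t^{26})$ with the following property. For every acyclic mixed graph $G$ and every set $O$ of $t$ vertices, there is a set $Z\supseteq O$ with $\#Z\le h(t)$ such that
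\[
I_{G,O}=I_{G[Z],O}.
\]
\end{thm}

The proof occupies the next three sections. We have not tried to optimize the exponent.

\section{Tangent Spaces of Path Varieties}\label{sec:tangent}

Let $D$ be a numerically ordered DAG on $[n]$. Let $S$ and $T$ be nonempty sets of vertices, not necessarily disjoint, of sizes $s$ and $t$. The \emph{path matrix} is $x=\Phi_{S,T}$. The \emph{path variety} $Y_D\subseteq\cc^{S\times T}$ is the Zariski closure of the set of its values.

We treat the edge weights as indeterminates and do linear algebra over the field $\kk=\cc(\lambda_{pq}\mid p\to q\in D)$. For any vertices $p$ and $q$, put
\[
f_p=(\Phi_{ap})_{a\in S}\in\kk^S,\qquad
g_q=(\Phi_{qb})_{b\in T}\in\kk^T,\qquad
\tau_{pq}=f_p\otimes g_q .
\]
Sorting paths by their last edge gives
\begin{equation}\label{eq:rec}
f_p=\sum_{b\in\pa(p)}\lambda_{bp}f_b\qquad\text{for }p\notin S.
\end{equation}
For an edge $p\to q$, let $\partial_{pq}=\partial/\partial\lambda_{pq}$. Since $\partial_{pq}\Phi_{ab}=\Phi_{ap}\Phi_{qb}$, we have
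\begin{equation}\label{eq:der}
\partial_{pq}x=\tau_{pq},\qquad
\partial_{pq}f_u=\Phi_{qu}f_p,\qquad
\partial_{pq}g_v=\Phi_{vp}g_q .
\end{equation}
Let $\mathcal T$ be the span of the $\tau_{pq}$ over all edges $p\to q$. It is the tangent space of $Y_D$ at the generic point $x$.

\begin{defn}
Consider a path from $u$ to $w$ with at least two edges. Its \emph{window} is the interval of integers from its first interior vertex to its last interior vertex. The path is \emph{transverse} if $\tau_{uw}\notin\mathcal T$.
\end{defn}

A path is transverse when a new edge joining its ends would move $x$ off $Y_D$ to first order.

\begin{thm}\label{thm:transverse}
A family of transverse paths with pairwise disjoint windows has at most $6s^3t^3$ members.
\end{thm}

We fix such a family and prepare the proof with three lemmas. For a polynomial $P$ on $\cc^{S\times T}$, we write $d^kP_x$ for its $k$-th derivative at $x$. This is a symmetric $k$-linear form on $\kk^S\otimes\kk^T$.

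\begin{lemma}
There is a polynomial $P$ vanishing on $Y_D$ such that $dP_x(\tau_{uw})\ne0$ whenever a path in the family runs from $u$ to $w$.
\end{lemma}

\begin{proof}
As $P$ ranges over the ideal of $Y_D$, the forms $dP_x$ vanish on $\mathcal T$ by the chain rule. They span a space of dimension $st-\dim Y_D$, because $x$ is a generic point. In characteristic zero, the Jacobian criterion gives $\dim_\kk\mathcal T=\dim Y_D$. So these forms cut out $\mathcal T$. For each path in the family, the condition $dP_x(\tau_{uw})=0$ therefore defines a proper $\cc$-subspace of the ideal. Finitely many such subspaces cannot cover it.
\end{proof}

Fix this $P$, and put
\[
c_{pq}=dP_x(\tau_{pq})\in\kk,\qquad Q=-d^2P_x .
\]
Then $c_{pq}=0$ for every edge $p\to q$. By \eqref{eq:rec}, also $c_{pp}=0$ for $p\notin S$.

\begin{lemma}\label{lem:hess}
Let $u,v$ be any vertices with $c_{uv}=0$, and let $p\to q$ be an edge. Then
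\[
Q(\tau_{pq},\tau_{uv})=\Phi_{qu}\,c_{pv}+\Phi_{vp}\,c_{uq}.
\]
\end{lemma}

\begin{proof}
Apply $\partial_{pq}$ to the identity $dP_x(f_u\otimes g_v)=0$ and use \eqref{eq:der}.
\end{proof}

For $0\le y\le n$, let
\[
\mathcal W_y=\mathrm{span}\{\,f_a\otimes f_b\otimes g_z \mid z\le y,\ a,b\in\pa(z)\,\},
\]
where $a=b$ is allowed. Call a vertex $y$ a \emph{break} if $y\in S$ or $\mathcal W_y\ne\mathcal W_{y-1}$. The spaces $\mathcal W_y$ increase inside a space of dimension $s^2t$, so there are at most $s^2t+s$ breaks.

\begin{lemma}\label{lem:oneway}
Let $J\subseteq[n]$ be an interval with no breaks. Let $u\to v$ be an edge, and let $v=p_0\to\dots\to p_r\to q$ be a path in $J$, with $r\ge0$. Then
\[
c_{uq}\,c_{p_rv}=0 .
\]
\end{lemma}

\begin{proof}
Let $v'\in J$ be any vertex with $c_{uv'}=0$, for instance $v$ itself. Define a trilinear form on $\kk^S\times\kk^S\times\kk^T$ by
\[
E(f,f',g)=Q(f\otimes g,\tau_{uv})\,dP_x(f'\otimes g_{v'})
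-Q(f'\otimes g,\tau_{uv'})\,dP_x(f\otimes g_v).
\]
Let $a,b\in\pa(y)$, and evaluate both values of $Q$ in $E(f_a,f_b,g_y)$ by Lemma \ref{lem:hess}. The two terms $\Phi_{yu}c_{av}c_{bv'}$ cancel, leaving
\[
E(f_a,f_b,g_y)=c_{uy}\,(\Phi_{va}\,c_{bv'}-\Phi_{v'b}\,c_{av}).
\]
If $y<\min J$, then $\Phi_{va}=\Phi_{v'b}=0$. So $E$ vanishes on $\mathcal W_{\min J-1}$. This space equals $\mathcal W_{\max J}$, since $J$ has no breaks. Therefore
\begin{equation}\label{eq:key}
c_{uy}\,(\Phi_{va}\,c_{bv'}-\Phi_{v'b}\,c_{av})=0
\qquad\text{for all } y\in J \text{ and } a,b\in\pa(y).
\end{equation}

Now we use induction on $r$. Put $p=p_r$ and suppose that $c_{uq}\neq0$. We must show that $c_{pv}=0$.

Suppose first that $c_{up}=0$, which is the case when $r=0$. Apply \eqref{eq:key} with $v'=a=b=p$ and $y=q$. We get $c_{pv}=\Phi_{vp}c_{pp}$, and this is zero because $p\notin S$.

Suppose instead that $c_{up}\ne0$. Then $r\ge1$, and $c_{p_{r-1}v}=0$ by induction. Apply \eqref{eq:key} with $v'=v$, $y=p$ and $a=p_{r-1}$. Since $\Phi_{va}\ne0$, we get $c_{bv}=0$ for every $b\in\pa(p)$. Then \eqref{eq:rec} gives $c_{pv}=0$.
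\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transverse}]
Let $J$ be an interval with no breaks, and suppose that $N$ of the windows lie in $J$. Let the $i$-th of these paths have first edge $u_i\to v_i$ and last edge $p_i\to q_i$, numbered so that $v_1\le p_1<v_2\le p_2<\cdots$. Define an $N\times N$ matrix by
\[
M_{ij}=Q(\tau_{p_jq_j},\tau_{u_iv_i})\,c_{u_iq_j}.
\]
For fixed $i$, the entry $M_{ij}$ is a linear function of $f_{p_j}\otimes g_{q_j}\otimes g_{q_j}$. So $M$ has rank at most $st^2$. By Lemma \ref{lem:hess},
\[
M_{ij}=\Phi_{q_ju_i}\,c_{p_jv_i}\,c_{u_iq_j}+\Phi_{v_ip_j}\,c_{u_iq_j}^2 .
\]

If $j=i$, the first term is zero because $q_i>u_i$. The second is nonzero by the choice of $P$.

If $j<i$, the second term is zero because $v_i>p_j$. The first is zero unless there is a path from $q_j$ to $u_i$. Such a path, followed by $u_i\to v_i$, lies in $J$. Lemma \ref{lem:oneway}, applied to this path and the edge $p_j\to q_j$, gives $c_{p_jv_i}c_{u_iq_j}=0$.

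Thus $M$ is triangular with nonzero diagonal, and $N\le st^2$. Put $m=s^2t+s$. At most $m$ windows contain a break, and the others are distributed among at most $m+1$ intervals with no breaks. So the family has at most $m+(m+1)st^2\le 6s^3t^3$ members.
\end{proof}

\section{Adding Edges}\label{sec:add}

A line can be tangent to a variety without lying in it. So Theorem \ref{thm:transverse} does not yet produce a single edge that can be added without changing $Y_D$. In this section we close that gap. We keep the notation $x$, $f_p$, $g_q$ and $\tau_{pq}$.

\begin{defn}
A vertex $v$ is \emph{essential} if there is a path $u\to v\to w$ such that $u\to w$ is not an edge, and adding this edge to $D$ changes $Y_D$.
\end{defn}

The next lemma shows that a failure of any order is detected by first order data, provided that we add $w$ to $S$ and $u$ to $T$.

\begin{lemma}\label{lem:cert}
Let $u<w$, and suppose that adding the edge $u\to w$ changes $Y_D$. Then there are linear forms $\ell$ on $\kk^S\otimes\kk^T$, $\phi$ on $\kk^S$ and $\chi$ on $\kk^T$ such that $\ell(\tau_{uw})\neq0$, $\phi(f_u)=0$, and
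\begin{equation}\label{eq:cert}
\ell(\tau_{pq})=\Phi_{qu}\,\phi(f_p)+\Phi_{wp}\,\chi(g_q)
\end{equation}
for every edge $p\to q$ of $D$.
\end{lemma}

\begin{proof}
Put $\tau=\tau_{uw}$. In $(\kk^S\otimes\kk^T)\oplus\kk^S\oplus\kk^T$, let $\mathcal U$ be the span of $(0,f_u,0)$, $(0,0,g_w)$, and the vectors
\[
\partial_{pq}(x,f_u,g_w)=(\tau_{pq},\ \Phi_{qu}f_p,\ \Phi_{wp}g_q)
\]
for all edges $p\to q$. If $(\tau,0,0)\notin\mathcal U$, some linear form $(\ell,-\phi,-\chi)$ vanishes on $\mathcal U$ but not at $(\tau,0,0)$, and we are done.

Otherwise some $\kk$-linear combination $\xi$ of the derivations $\partial_{pq}$ satisfies $\xi x=\tau$, $\xi f_u\in\kk f_u$ and $\xi g_w\in\kk g_w$. Then $\xi\tau=\rho\tau$ for some $\rho\in\kk$. Let $P$ be any polynomial vanishing on $Y_D$, and put $P_k=d^kP_x(\tau,\dots,\tau)$. Then $P_0=0$ and
\[
\xi P_k=P_{k+1}+k\rho P_k .
\]
So all $P_k$ are zero, and Taylor's formula gives $P(x+\mu\tau)=0$ for an indeterminate $\mu$. But $x+\mu\tau$ is the path matrix after adding $u\to w$ with weight $\mu$, since a path uses the new edge at most once. So the new edge does not change $Y_D$, a contradiction.
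\end{proof}

\begin{thm}\label{thm:essential}
Let $K=6(s+1)^3(t+1)^3$. The number of essential vertices is at most
\[
(K+1)^2(st+1)(s^2t+1)=O(s^9t^8).
\]
\end{thm}

\begin{proof}
Let $v_1<v_2<\cdots$ be the essential vertices. For each one choose a path $u_i\to v_i\to w_i$ as in the definition, which we call the \emph{short path} of $i$. Choose forms $\ell_i,\phi_i,\chi_i$ by Lemma \ref{lem:cert}.

Call a path from $p$ to $q$ \emph{exceptional for $i$} if the $i$-th equation \eqref{eq:cert} fails for the pair $(p,q)$. That equation is a linear condition on the matrix $(\Phi_{ap}\Phi_{qb})$, where $a\in S\cup\{w_i\}$ and $b\in T\cup\{u_i\}$, and it holds for all edges. So an exceptional path is transverse with respect to these larger sets. By Theorem \ref{thm:transverse}, in any family of paths with disjoint windows, at most $K$ are exceptional for $i$.

We will twice use a standard greedy selection. Suppose that each member of a list of length $N$ excludes at most $K$ earlier members. Keep the last member, discard those it excludes, and repeat with the remaining ones. This keeps at least $N/(K+1)$ members, none of which excludes an earlier one.

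\emph{First selection.} Let $i$ exclude $j<i$ if the short path of $j$ is exceptional for $i$. Short paths have the disjoint windows $\{v_j\}$, so the selection applies. For $j<i$ we have $u_j<w_i$, and hence $\Phi_{w_iu_j}=0$. So the selected indices satisfy
\begin{equation}\label{eq:short}
\ell_i(f_{u_j}\otimes g_{w_j})=\Phi_{w_ju_i}\,\phi_i(f_{u_j})\qquad\text{for }j<i.
\end{equation}

\emph{Blocks.} Divide the selected indices into consecutive blocks of size $st+1$, leaving at most $st$ over. In each block, some $\tau_{u_iw_i}$ is a linear combination of the $\tau_{u_jw_j}$ with $j<i$ in that block. Choose one such $i$ and call it the \emph{leader} of the block. Since $\ell_i(\tau_{u_iw_i})\ne0$, equation \eqref{eq:short} gives an index $j<i$ in the block with $\Phi_{w_ju_i}\neq0$ and $\phi_i(f_{u_j})\ne0$. Put $y_i=u_j$. Then $\phi_i(f_{y_i})\neq0$, and there is a path
\[
y_i\to v_j\to w_j\to\dots\to u_i\to v_i\to w_i ,
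\]
in which $w_j=u_i$ is possible. We call it the \emph{long path} of $i$. Its window is $[v_j,v_i]$, so the long paths of different leaders have disjoint windows.

\emph{Second selection.} Let a leader $i$ exclude a leader $k<i$ if the long path of $k$ is exceptional for $i$. The leaders that are selected satisfy
\begin{equation}\label{eq:long}
\ell_i(f_{y_k}\otimes g_{w_k})=\Phi_{w_ku_i}\,\phi_i(f_{y_k})\qquad\text{for }k<i.
\end{equation}
Define a matrix indexed by these leaders:
\[
M_{ik}=\phi_i(f_{y_k})\,\ell_i(f_{u_k}\otimes g_{w_k})
-\phi_i(f_{u_k})\,\ell_i(f_{y_k}\otimes g_{w_k}).
\]
By \eqref{eq:short} and \eqref{eq:long}, $M_{ik}=0$ for $k<i$. Since $\phi_i(f_{u_i})=0$, the diagonal entry is $M_{ii}=\phi_i(f_{y_i})\ell_i(\tau_{u_iw_i})\neq0$. For fixed $i$, the entry $M_{ik}$ is a linear function of $f_{y_k}\otimes f_{u_k}\otimes g_{w_k}$. So $M$ has at most $s^2t$ rows.

It follows that there are at most $(K+1)s^2t$ blocks. So the first selection kept at most $(st+1)(K+1)(s^2t+1)$ indices, and the bound follows.
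\end{proof}

\begin{cor}\label{cor:path}
There is a set $Z\supseteq S\cup T$ of size $O(s^9t^8)$ with $Y_{D[Z]}=Y_D$.
\end{cor}

\begin{proof}
Let $\hat D$ be maximal among the numerically ordered DAGs on $[n]$ that contain $D$ and have the same path variety. Let $Z$ consist of $S$, $T$ and the essential vertices of $\hat D$. If $u\to v\to w$ is a path in $\hat D$ with $v\notin Z$, then $u\to w$ is an edge of $\hat D$, by maximality. Applying this repeatedly, we find that $D[Z]$ is a subgraph of $\hat D$. Together with \eqref{eq:proj}, this gives
$Y_D\subseteq Y_{D[Z]}\subseteq Y_{\hat D}=Y_D$.
\end{proof}

\section{Representation Theorem}\label{sec:rep}

Every vertex of a Bayesian network is a source of noise. So we cannot apply Corollary \ref{cor:path} directly, since $S$ would have to be all of $V$. We first move the noise to a small set of vertices, in a way that survives latent projection.

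Let $G=(V,D,B)$ be an acyclic mixed graph and take $T=O$. We regard each $g_a$ as a linear form in $t$ variables, and symmetric $t\times t$ matrices as quadratic forms. Then
\begin{equation}\label{eq:quad}
\Sigma_{O,O}=\sum_{a,b}\omega_{ab}\,g_ag_b,
\qquad\text{and}\qquad
g_a=\sum_{c:\,a\to c}\lambda_{ac}\,g_c\quad\text{for }a\notin O .
\end{equation}
Let $\mathcal L$ be the $\kk$-span of the products $g_ag_b$ with $ab\in B$. For fixed $D$, the variety $X_{G,O}$ depends only on $\mathcal L$. Indeed, two sets of products with the same span over $\kk$ have the same span over $\cc$ at generic values of $\lambda$. Call $G$ \emph{saturated} if $B$ contains every pair $ab$ with $g_ag_b\in\mathcal L$.

Let $\mathcal L_j$ be the span of the $g_ag_b$ with $ab\in B$ and $a,b\ge j$, and put
\[
R=O\cup\{j\in[n]\mid\mathcal L_j\neq\mathcal L_{j+1}\}.
\]
The spaces $\mathcal L_j$ decrease, so $\#R\le t+\binom{t+1}{2}$.

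\begin{lemma}\label{lem:push}
Suppose that $G$ is saturated and $a\notin R$. Let $c$ and $c'$ be children of $a$. Then $cc'\in B$. Moreover, if $ab\in B$ and $b>a$, then $cb\in B$.
\end{lemma}

\begin{proof}
Let $\kk'\subseteq\kk$ be the field generated over $\cc$ by the $\lambda_{pq}$ with $p>a$. The forms $g_p$ with $p>a$ have coefficients in $\kk'$. So $\mathcal L_{a+1}$ is cut out by linear forms $\psi$ defined over $\kk'$. Both $g_a^2$ and $g_ag_b$ lie in $\mathcal L_a=\mathcal L_{a+1}$. By \eqref{eq:quad}, each $\psi$ satisfies
\[
\sum_{c,c'}\lambda_{ac}\lambda_{ac'}\,\psi(g_cg_{c'})=0,
\qquad
\sum_c\lambda_{ac}\,\psi(g_cg_b)=0 .
\]
The values of $\psi$ here lie in $\kk'$, and the $\lambda_{ac}$ are algebraically independent over $\kk'$. So all these values are zero. Hence $g_cg_{c'}$ and $g_cg_b$ lie in $\mathcal L_{a+1}\subseteq\mathcal L$, and the pairs belong to $B$ by saturation.
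\end{proof}

\begin{lemma}\label{lem:noise}
Suppose that $G$ is saturated and $Z\supseteq R$. Choose any complex edge weights on $D[Z]$, and let $\tilde g_a$, for $a\in Z$, be the resulting linear forms. Put
\[
\mathcal N=\mathrm{span}_\cc\{\,\tilde g_r\tilde g_b\mid r\in R,\text{ and } rb_0\in B,\ b_0\reach_Z b\text{ for some }b_0\,\}.
\]
Then $\tilde g_a\tilde g_b\in\mathcal N$ for every $ab\in B[Z]$.
\end{lemma}

\begin{proof}
We may assume that $a\le b$, and we use downward induction on $a$. Among the pairs $a_0b_0\in B$ with $a_0\reach_Z a$ and $b_0\reach_Z b$, choose one with $a_0+b_0$ as large as possible.

The vertex $\min(a_0,b_0)$ lies in $Z$. If it did not, Lemma \ref{lem:push} would let us advance it one step along its path, or advance both vertices when $a_0=b_0$. Now $b_0<a_0$ is impossible, as it would give $b=b_0<a_0\le a$. So $a_0=a\le b_0$.

If $a\in R$, this shows that $\tilde g_a\tilde g_b$ is one of the generators of $\mathcal N$. Suppose that $a\notin R$. Then $\tilde g_a$ is a linear combination of the $\tilde g_c$, where $c$ runs over the children of $a$ in $D[Z]$. For each such $c$, there is a child $a_1$ of $a$ in $D$ with $a_1\reach_Z c$.

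If $b=a$, the first part of Lemma \ref{lem:push} gives $cc'\in B[Z]$ for any two such children $c,c'$. If $b>a$, then $b_0\neq a$, because $a\in Z$ and $b_0\reach_Z b$. So $b_0>a$, the second part of Lemma \ref{lem:push} gives $a_1b_0\in B$, and $cb\in B[Z]$. In both cases $\tilde g_a\tilde g_b$ is a linear combination of products to which the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:mono}, it is enough to find a small $Z\supseteq O$ with $X_{G[Z],O}\subseteq X_{G,O}$. Saturating $G$ leaves the right side unchanged and can only enlarge the left side. So we may assume that $G$ is saturated.

Form a DAG $D^*$ from $D$ by adding, for each $r\in R$, a vertex $r^*$ with an edge $r^*\to b$ whenever $rb\in B$. Let $R^*$ be the set of new vertices, which we number first. Take $S=R\cup R^*$ and $T=O$, so that $s\le t^2+3t$. Reading the rows of a matrix $x\in\cc^{S\times T}$ as linear forms, define
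\[
\pi(x)=\sum_{r\in R}x_r\,x_{r^*}.
\]
On the path matrix of $D^*$, this map has the value $\sum_{r}\sum_{b:\,rb\in B}\lambda_{r^*b}\,g_rg_b$. By \eqref{eq:quad}, we get $\pi(Y_{D^*})\subseteq X_{G,O}$.

Corollary \ref{cor:path} gives a set $Z^*\supseteq S$ of size $O(s^9t^8)=O(t^{26})$ with $Y_{D^*[Z^*]}=Y_{D^*}$. Put $Z=Z^*\setminus R^*$. The graph $D^*[Z^*]$ consists of $D[Z]$ together with the edges $r^*\to b$ for which $rb_0\in B$ and $b_0\reach_Z b$ for some $b_0$. Fix weights on $D[Z]$ and let the weights on these other edges vary. The image of the path matrix under $\pi$ then runs through the whole space $\mathcal N$ of Lemma \ref{lem:noise}. By that lemma, $\mathcal N$ contains every matrix $\Sigma_{O,O}$ that $G[Z]$ produces with the fixed weights. Therefore
\[
X_{G[Z],O}\subseteq\overline{\pi(Y_{D^*[Z^*]})}=\overline{\pi(Y_{D^*})}\subseteq X_{G,O}.\qedhere
\]
\end{proof}

Let $F\in\cc[\sigma_{ij}\mid i,j\in O]$, where $\#O=t$. A \emph{template} for $F$ is an acyclic mixed graph $H$ with at most $h(t)$ vertices, including those of $O$, such that $F\in I_{H,O}$. Up to renaming the vertices outside $O$, the templates form a finite list that depends only on $F$. Theorem \ref{thm:main} and Proposition \ref{prop:mono} give at once:

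\begin{cor}[Representation Theorem]\label{cor:rep}
A polynomial $F$ vanishes on the model of $G$ if and only if there is a set $Z\supseteq O$ of at most $h(t)$ vertices such that $G[Z]$ is a template for $F$.
\end{cor}

This applies to fully observed networks too, with $O$ the set of indices that occur in $F$. For a tetrad, one can take $Z$ to consist of $O$ and a choke point. For a larger minor, one can take $O$ and a trek separator. In general the corollary does not describe the templates explicitly. It does show that, for each fixed $F$, vanishing is decided by polynomially many reachability tests in $G$. With randomness, $Z$ can be found efficiently even when $t$ is not fixed.

\begin{cor}
A set $Z$ as in Theorem \ref{thm:main} can be computed from $G$ and $O$ in randomized polynomial time.
\end{cor}

\begin{proof}
Start with $Z=V$. Visit each $v\notin O$ once, and remove it from $Z$ if this leaves $\dim X_{G[Z],O}$ unchanged. The varieties are nested and irreducible, so a removal preserves the variety. Each dimension is the generic rank of a Jacobian matrix with entries of degree at most $2n$. Evaluation at a random integer point finds it with high probability \cite{Schwartz}.

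By Proposition \ref{prop:mono}, a vertex that could not be removed when it was visited cannot be removed later, alone or with others. So no proper subset of the final $Z$ gives the same ideal. Theorem \ref{thm:main}, applied to $G[Z]$, now gives $\#Z\le h(t)$.
\end{proof}

The theorem also tolerates feedback through observed variables. For graphs with directed cycles or loops we use the definitions of Section \ref{sec:setup}, restricted to those $\Lambda$ for which $I-\Lambda$ is invertible.

\begin{cor}
Suppose that every directed cycle of a mixed graph $G$ meets $O$. Then $I_{G,O}=I_{G[Z],O}$ for some $Z\supseteq O$ with $\#Z\le h(2t)$.
\end{cor}

\begin{proof}
Add a copy $o^\circ$ of each $o\in O$, and let all directed edges that left $o$ leave $o^\circ$ instead. The resulting graph $G^\circ$ is acyclic. Let $\tilde\Lambda$ and $\tilde\Omega$ be the matrices in the proof of Proposition \ref{prop:mono} for the projection of $G$ onto $O$. The covariance matrix of $G^\circ$ on $O^\circ\cup O$ is
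\[
\begin{pmatrix}\Delta&\Delta\tilde\Lambda\\
\tilde\Lambda^T\Delta&\tilde\Lambda^T\Delta\tilde\Lambda+\tilde\Omega\end{pmatrix},
\]
with $\Delta$ diagonal. From it we recover $\tilde\Lambda$ and $\tilde\Omega$, and then the matrix $\Sigma_{O,O}$ of $G$ by \eqref{eq:proj}. So $X_{G,O}$ is the closure of the image of $X_{G^\circ,\,O^\circ\cup O}$ under a rational map that is defined at the identity matrix and does not depend on $G$. Since $(G[Z])^\circ=G^\circ[Z\cup O^\circ]$, the claim follows from Theorem \ref{thm:main} for $G^\circ$.
\end{proof}

\begin{pr}
Does a polynomial bound hold when there are directed cycles among the hidden vertices?
\end{pr}

\section{The Number of Hidden Variables}\label{sec:count}

We now return from mixed graphs to ordinary Bayesian networks.

\begin{cor}\label{cor:dag}
For every DAG $G$ with $t$ observed vertices $O$, there is a DAG $G'$ with at most $h(t)+\binom{t+1}{2}$ vertices such that $I_{G',O}=I_{G,O}$. In particular, at most $2^{O(t^{52})}$ different ideals $I_{G,O}$ occur.
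\end{cor}

\begin{proof}
Replace $G$ by the projection $G[Z]$ of Theorem \ref{thm:main}. Its space $\mathcal L$ has dimension at most $\binom{t+1}{2}$. So we may delete all but that many of the pairs $ab\in B[Z]$ with $a\ne b$, without changing the variety. Replace each remaining pair by a new hidden vertex with children $a$ and $b$. It contributes a term $\omega(\lambda g_a+\lambda'g_b)^2$ to \eqref{eq:quad}. The coefficients of $g_a^2$ and $g_b^2$ are already free, so this amounts to an arbitrary multiple of $g_ag_b$. The count follows because there are at most $2^{N^2}$ DAGs on $N$ labeled vertices.
\end{proof}

The exponent of $h$ cannot be smaller than two. The graph that shows this is the one used by Kratsch and Wahlstr\"om for cuts; see \cite[\S4]{HLW}.

\begin{prop}
For $t=4k$ there is a DAG $G$ with $t$ observed vertices such that every DAG $G'$ with $I_{G',O}=I_{G,O}$ has at least $t^2/32$ vertices. Moreover, no hidden vertex of $G$ can be projected out without changing the ideal.
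\end{prop}

\begin{proof}
Divide $O$ into pairs $U_1,\dots,U_k,W_1,\dots,W_k$. For all $i$ and $j$, let $G$ have a hidden vertex with parents $U_i$ and children $W_j$. The blocks $\Sigma_{U_i,W_j}$ are independent generic matrices of rank one. So $\Sigma_{U_i,W_j\cup W_{j'}}$ and $\Sigma_{U_i\cup U_{i'},W_j}$ have generic rank two when $j\ne j'$ and $i\ne i'$. Projecting out a hidden vertex raises the rank of its block, which proves the second claim.

The same generic ranks hold in $G'$. Let $\Gamma$ have two vertices $v^-\to v^+$ for each vertex $v$ of $G'$, and edges $v^-\to u^-$ and $u^+\to v^+$ for each edge $u\to v$. The trek separation theorem \cite[Thm.~2.8]{STD} says that the generic rank of $\Sigma_{U,W}$ is the least number of vertices of $\Gamma$ that meet all paths from $U^-$ to $W^+$. So there are paths from $U_i^-$ to $W_j^+$, and some vertex $z_{ij}$ lies on all of them.

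Suppose that $z_{ij}=z_{i'j'}=z$ with $(i,j)\ne(i',j')$. The rank two conditions force $i\neq i'$ and $j\neq j'$. A path from $U_i^-$ to $z$, followed by a path from $z$ to $W_{j'}^+$, must contain $z_{ij'}$. So $z_{ij'}$ lies on all paths of the first kind or on all paths of the second kind. In the first case it separates $U_i^-$ from $W_j^+\cup W_{j'}^+$. In the second it separates $U_i^-\cup U_{i'}^-$ from $W_{j'}^+$. Both contradict rank two. Hence $\Gamma$ has at least $k^2$ vertices, and $G'$ has at least $k^2/2$.
\end{proof}

Corollary \ref{cor:dag} is a statement about equations, and it has no analogue for the semialgebraic sets $\mathcal M_{G,O}$. This can be seen from models of the kind studied by Drton and Yu \cite{DY}.

\begin{prop}
For $t\ge4$ there is a DAG $G$ with $t$ observed vertices such that every DAG $G'$ with $\mathcal M_{G',O}=\mathcal M_{G,O}$ has at least $\binom{t}{\lfloor t/2\rfloor}^{1/2}$ vertices.
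\end{prop}

\begin{proof}
Put $m=\lfloor t/2\rfloor$, and let $\mathcal A$ be a family of $m$-element subsets of $O$. Take one hidden vertex with set of children $A$ for each $A\in\mathcal A$, and no other edges. The Euclidean closure of the model consists of the sums of a nonnegative diagonal matrix and, for each $A\in\mathcal A$, a positive semidefinite matrix of rank at most one supported on $A\times A$. This set is closed because the trace of a sum bounds its summands.

If such a sum has rank one, all its summands are proportional to it. So for an $m$-element set $A$, the matrix with ones on $A\times A$ and zeros elsewhere lies in the closure exactly when $A\in\mathcal A$. Thus there are at least $2^{\binom tm}$ different models. If all of them came from DAGs with at most $N$ vertices, then after padding with isolated vertices we would have $2^{N^2}\ge2^{\binom tm}$.
\end{proof}

The true growth of $h(t)$ lies between $t^2$ and $t^{26}$. For minors alone, the lower bound gives the correct order \cite{HLW}. We expect that the other constraints cost no more than the minors do.

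\begin{conj}
Theorem \ref{thm:main} holds with $h(t)=O(t^2)$.
\end{conj}

\end{document}
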